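\documentclass[prl,onecolumn,amsmath,amssymb,amsfonts]{revtex4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Vortex solitons of any charge stabilized in layered Kerr media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that layered Kerr media can carry vortex solitons of any topological charge without collapse, spreading or filamentation. The vortex travels with two incoherent beams, one that guides it and one that fills its core. Stability holds for an open set of finite-energy inputs, with no symmetry imposed, over distances exceeding any power of the inverse period of the layers. With fewer than three beams a vortex is never a local minimum of the energy.
\end{abstract}

\maketitle

\emph{Introduction.-} Vortices appear wherever a wave has a phase, from superfluids and atomic condensates to laser beams. The field vanishes at the vortex core, and its phase turns an integer number $\ell$ of times around it. This number is the topological charge.

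In a self-focusing Kerr medium a self-trapped vortex faces two obstacles. Its width is unstable, so that it collapses or spreads, and azimuthal perturbations break it into filaments \cite{Kruglov,Mizumachi}. Alternating focusing and defocusing layers were proposed as a remedy for the first obstacle \cite{Berge,Towers,Saito}, and have been tested experimentally with nodeless beams \cite{Centurion}. The vortices computed in Ref.~\cite{Towers}, however, all split.

Montesinos, P\'erez-Garc\'{\i}a, Michinel and Salgueiro \cite{MPMS} showed numerically that layering delays the splitting, and that an incoherent guiding beam delays it much more. Their guided vortex has $\ell=1$. When weak, it survived the 500 propagation units simulated; at a larger amplitude it was ejected after about 300. Related guiding effects occur in uniform media \cite{Yang,Salgueiro}. Later work derived averaged equations in which collapse is arrested \cite{ZP,KPS}, and proved convergence to the uniform medium on fixed intervals \cite{CS}. The passage from the averaged equations to stabilization in the layered medium itself is described as open in Refs.~\cite{KPS,Itin} and, for vector solitons, in the recent Ref.~\cite{AYO}. We know of no stability theorem for vortices in these media.

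In this paper we prove one. We add a second companion beam to the scheme of Ref.~\cite{MPMS} and choose the couplings suitably. The result holds for every charge, for every layer profile that is focusing on average, and for perturbations of arbitrary shape. The vortex power stays fixed while the distance grows without bound as the layers are made thinner.

\emph{Layered media.-} In adimensional units, $n$ mutually incoherent beams obey
\begin{equation}\label{NLS}
i\frac{\partial u_j}{\partial z}=-\Delta u_j+g(z/\eps)\,V_j(u)\,u_j,\qquad V_j(u)=\sum_k a_{jk}|u_k|^2 ,
\end{equation}
where $x\in\R^2$ has polar coordinates $(r,\theta)$ and $(a_{jk})$ is real and symmetric. The profile $g$ is any bounded, measurable, nonconstant function of period 1 with negative mean, normalized to $-1$. Thus $a_{jk}>0$ means attraction on average. Step profiles and the sign-changing profile $g(\tau)=-1+4\cos2\pi\tau$ used for the guided vortex in Ref.~\cite{MPMS} are included.

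Let $\Gamma$ be the zero-mean primitive of $g+1$, and let $\sigma^2=\int_0^1\Gamma^2>0$. We place the input face at a zero of $\Gamma$, so that $\Gamma(0)=0$. This is automatic for even $g$.

Equations~\eqref{NLS} conserve the powers $I_j=\int|u_j|^2$. They are locally well posed in $H^1$, and the existence length and the local $L^4_zW^{1,4}_x$ norm are controlled by the $H^1$ norm of the data \cite{Cazenave,CS}. We define
\[
T=\int|\nabla u|^2,\qquad P=\frac12\sum_j\int V_j|u_j|^2,\qquad E=T-P,\qquad D=\sum_j\int|u_j|^2|\nabla V_j|^2 .
\]
The Hamiltonian is $H=E+(g+1)P$. For $g\equiv-1$, the solitons $u_j=e^{i\mu_jz}U_j$ with $\mu_j>0$ satisfy
\begin{equation}\label{stat}
-\Delta U_j+\mu_jU_j=V_j(U)\,U_j .
\end{equation}
Their $H^1$ profiles are smooth and decay exponentially with all derivatives. They are critical points of $S=E+\sum_j\mu_jI_j$, and varying the width gives $E(U)=0$. Moreover $S(U+w)-S(U)=Q(w)+O(\|w\|_{H^1}^3)$, where
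\begin{equation}\label{Hess}
Q(w)=\sum_j\int\big[|\nabla w_j|^2+(\mu_j-V_j)|w_j|^2\big]-2\sum_{j,k}a_{jk}\int{\rm Re}(\bar U_jw_j)\,{\rm Re}(\bar U_kw_k).
\end{equation}

\emph{Vortices with one or two beams.-} Let us first see why one guiding beam cannot protect a vortex energetically. For the related question in scalar equations see Ref.~\cite{CM}.

\textbf{Proposition.} \emph{Let $U_j=f_j(r)e^{i\ell_j\theta}$ solve Eqs.~\eqref{stat}, with $f_j>0$ for $r>0$ and some $\ell_j\ne0$. Suppose there are signs $s_j=\pm1$ with $s_js_ka_{jk}\ge0$ for all $j\neq k$, as is always the case for $n\le2$. Then $U$ is not a local minimum of $E$ at fixed powers.}

\emph{Proof.} For $w_j=e^{i\ell_j\theta}(p_j(r)\cos\theta+iq_j(r)\sin\theta)$ with real $p_j,q_j$,
\[
\frac{Q(w)}{\pi}=\int_0^\infty\!\Big\{\sum_j\Big[p_j'^2+q_j'^2+(\mu_j-V_j)(p_j^2+q_j^2)+\frac{(p_j+\ell_jq_j)^2+(\ell_jp_j+q_j)^2}{r^2}\Big]-2\sum_{j,k}a_{jk}f_jf_kp_jp_k\Big\}r\,dr .
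\]
The translation mode $\partial_{x_1}U$ has $p_j=f_j'$, $q_j=-\ell_jf_j/r$ and $Q=0$. Take instead $p_j=s_j|f_j'|$ and $q_j=-s_j\ell_jf_j/r$. The terms containing $p_j^2$, $q_j^2$, $p_j'^2$ or $q_j'^2$ are unchanged, and those with $j\ne k$ do not increase. The term $4\ell_jp_jq_j/r^2$ changes from $-4\ell_j^2f_jf_j'/r^3$ to $-4\ell_j^2f_j|f_j'|/r^3$. Since $f_j'<0$ somewhere, we obtain $w\in H^1$ with $Q(w)<0$. Each $w_j$ is orthogonal to $U_j$, so restoring the powers of $U+tw$ is a correction of order $t^2$. The resulting energy is $t^2Q(w)+o(t^2)<0$. $\square$

This does not by itself prove dynamical instability. But the negative direction has azimuthal order one, which agrees with the ejection of the vortex seen in Ref.~\cite{MPMS}.

\emph{Three-beam systems.-} With three beams the sign condition can fail. We take a guide $u_1$ that attracts both the vortex $u_2$ and a pinning beam $u_3$, while $u_2$ and $u_3$ repel each other and themselves. The vortex then circulates in a ring-shaped channel made of light. The idea comes from persistent currents in toroidal traps \cite{Bloch} and from vortices with filled cores \cite{Law}, but here there is no external potential. We measure deviations by
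\[
d(u)=\inf_{x_0,\omega_1,\omega_2,\omega_3}\big\|u-\big(e^{i\omega_j}U_j(\cdot-x_0)\big)_j\big\|_{H^1}.
\]

\textbf{Theorem.} \emph{For each integer $\ell\ge1$ there is a nonempty open set of symmetric $3\times3$ matrices $(a_{jk})$ for which Eqs.~\eqref{stat} have a solution $U=(f_1(r),f_2(r)e^{i\ell\theta},f_3(r))$, with $f_j>0$ for $r>0$, that has the following property. Fix a profile $g$ and numbers $\gamma>0$ and $0<\eta\le1/2$, and put $D_*=\sigma^2D(U)$. There are $\eps_0,C>0$ such that, if $\eps<\eps_0$ and}
\begin{equation}\label{data}
\|u(0)-U\|_{H^1}<\eps^{1+\eta},\qquad\Big|\sum_j\mu_j\big[I_j(u(0))-I_j(U)\big]-3D_*\eps^2\Big|<\eps^{2+\eta},
\end{equation}
\emph{then the solution of Eqs.~\eqref{NLS} exists on $[0,\eps^{-\gamma}]$ and}
\begin{equation}\label{main}
d(u(z))\le C\eps^{\eta/2}\qquad\text{for }0\le z\le\eps^{-\gamma}.
\end{equation}

Note that $D_*>0$. Otherwise $V_1$ would be constant, hence zero, and $U_1$ would vanish. The inputs \eqref{data} form an open subset of $H^1$, which contains $(1+c\eps^2)U$ for a suitable $c>0$. That input has $E<0$, so in the uniform medium $g\equiv-1$ it collapses, by the virial identity $\partial_z^2\int|x|^2|u|^2=8E$. The layers are therefore essential.

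The proof occupies the next five sections. We build a vortex that minimizes $E$ locally at fixed powers, up to changes of width. We then show that the layers confine the width and, over the distances considered, supply too little energy to let the vortex escape.

\emph{Limit of weak guided beams.-} When $u_2$ and $u_3$ do not act on the guide, the guide is the Townes soliton, the positive radial solution of $-\Delta\Phi+\Phi=\Phi^3$. Choose $b_0$ so large that $-\Delta+4-b_0\Phi^2$ has a negative eigenvalue. We look for positive radial profiles satisfying
\begin{align}
-\Delta\varphi+(4-b_0\Phi^2+\varphi^2)\varphi&=0,\label{pin}\\
\cL_0f\equiv\Big(-\partial_r^2-\frac1r\partial_r+\frac{\ell^2}{r^2}+1+W+f^2\Big)f&=0,\qquad W=b_3\varphi^2-b_1\Phi^2 .\label{vort}
\end{align}
Each equation has such a solution as soon as its linear part has a negative direction. Indeed, the corresponding functional is then coercive and weakly lower semicontinuous, with negative infimum. A positive solution is the ground state of its own Schr\"odinger operator. Hence $\cL_0\ge0$ with kernel spanned by $f$, and the form
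\[
Q_3(w)=\int\big[|\nabla w|^2+(4-b_0\Phi^2+\varphi^2)|w|^2+2\varphi^2({\rm Re}\,w)^2\big]
\]
is nonnegative with kernel spanned by $i\varphi$. The essential point is the analogous statement for the vortex.

\textbf{Lemma 1.} \emph{There are $b_1,b_3>0$ and a positive solution $f$ of Eq.~\eqref{vort} such that}
\[
Q_2(w)=\int\big[|\nabla w|^2+(1+W+f^2)|w|^2+2f^2\big({\rm Re}\,e^{-i\ell\theta}w\big)^2\big]
\]
\emph{is nonnegative on $H^1$, with kernel spanned by $ife^{i\ell\theta}$.}

\emph{Proof.} The potentials in the equations for $\Phi$ and $\varphi$ decay exponentially. Therefore $\Phi^2$ and $\varphi^2$ are bounded above and below by positive multiples of $e^{-2r}/(1+r)$ and $e^{-4r}/(1+r)$, respectively. Take $b_3=\varphi(R)^{-2}$ and $b_1=b\,\Phi(R)^{-2}$. The two terms of $W$ are then comparable to
\[
\frac{1+R}{1+r}\,e^{-4(r-R)}\qquad\text{and}\qquad b\,\frac{1+R}{1+r}\,e^{-2(r-R)} .
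\]
Fixing first $b$ and then $s_0>1$ large enough, we have for all large $R$
\begin{gather*}
W\le-30\ \text{ on }[R,R+1],\qquad |W|\le C_0\ \text{ for }|r-R|\le s_0+1,\\
W\ge0\ \text{ for }r\le R-s_0,\qquad W\ge-\tfrac12\ \text{ for }r\ge R+s_0 .
\end{gather*}
All constants in this proof are independent of $R$.

The function $\sin\pi(r-R)$, supported on $[R,R+1]$, has Rayleigh quotient less than 21 for $-\partial_r^2-r^{-1}\partial_r+\ell^2/r^2$. It is thus a negative direction for the linear part of Eq.~\eqref{vort}, and $f$ exists. Testing $\cL_0\ge0$ on the same function gives $\max_{[R,R+1]}f\ge1$. The maximum principle gives $f^2\le C_0$. Harnack's inequality then yields $f\ge c_0>0$ for $|r-R|\le s_0$. Consequently, for a small fixed $t>0$,
\begin{equation}\label{Lplus}
\cL_+\equiv\cL_0+2f^2\ge t\cL_0+2f^2\ge t(1+W)+2f^2\ge t/2 .
\end{equation}

Write $w=e^{i\ell\theta}(p+iq)$ with $p,q$ real. The angular averages of $p,q$ decouple in $Q_2$ from the remainders. They contribute the forms of $\cL_+$ and $\cL_0$, which vanish only for $p=0$ and $q\propto f$. We may therefore assume that $p$ and $q$ have zero angular mean.

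Let $r_0=\max(1,4\ell/\sqrt t)$. If $w$ is supported in $r\ge r_0$, then
\[
Q_2(w)=\int_0^{2\pi}\!\big[\langle p,\cL_+p\rangle+\langle q,\cL_0q\rangle\big]d\theta+\int\frac{p_\theta^2+q_\theta^2+4\ell\,p\,q_\theta}{r^2}\ \ge\ \frac12\int\frac{|w|^2}{r^2}.
\]
Here we used Eq.~\eqref{Lplus}, the bound $4\ell|pq_\theta|\le8\ell^2p^2+q_\theta^2/2$, and Wirtinger's inequality. If instead $w$ is supported in $r\le R-s_0$, then $Q_2(w)\ge\int|w|^2$.

Take $R\ge s_0+e^\pi r_0$. Let $\zeta(r)=\frac12\ln(r/r_0)$ on $[r_0,e^\pi r_0]$, continued by the constants $0$ and $\pi/2$. For a general $w$ of the above type,
\[
Q_2(w)=Q_2(w\cos\zeta)+Q_2(w\sin\zeta)-\int\zeta'^2|w|^2\ \ge\ \frac14\int\min(1,r^{-2})|w|^2 ,
\]
which is positive unless $w=0$. $\square$

\emph{Finite guided powers.-} We now restore the full interaction. For small $\alpha>0$ take
\begin{equation}\label{matrix}
(a_{jk})=\begin{pmatrix}1&b_1&b_0\\ b_1&-\alpha^{-4}&-b_3\alpha^{-2}\\ b_0&-b_3\alpha^{-2}&-\alpha^{-2}\end{pmatrix},\qquad(\mu_1,\mu_2,\mu_3)=(1,1,4).
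\end{equation}
The parameter $\alpha$ will be fixed once and for all, independently of $\eps$ and $\gamma$.

\textbf{Lemma 2.} \emph{For small $\alpha$, and for all symmetric matrices close enough to \eqref{matrix}, there is a solution $U$ of the form stated in the Theorem, and there are $\delta_0,c,C>0$, with the following property. Every $v$ with $d(v)\le\delta_0$ can be written as}
\begin{equation}\label{mod}
v_j(x)=\lambda^{-1}e^{i\omega_j}(U_j+w_j)\big((x-x_0)/\lambda\big),\qquad|\lambda-1|+\|w\|_{H^1}\le Cd(v),
\end{equation}
\emph{and, with $\nu_j=I_j(v)-I_j(U)$,}
\begin{equation}\label{coer}
\lambda^2E(v)\ge c\|w\|_{H^1}^2-\sum_j\mu_j\nu_j-C\nu_1^2 .
\end{equation}

\emph{Proof.} Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ product and $\Lambda=1+x\cdot\nabla$. We use the following results of Refs.~\cite{Weinstein,Kwong}. The operator $-\Delta+1-\Phi^2$ is nonnegative with kernel spanned by $\Phi$. The operator $-\Delta+1-3\Phi^2$ has kernel spanned by $\partial_{x_1}\Phi,\partial_{x_2}\Phi$, is nonnegative on $\Phi^\perp$, and maps $\Lambda\Phi$ to $-2\Phi$. Hence the form $Q_1$ given by Eq.~\eqref{Hess} for the scalar soliton $\Phi$ is strictly positive on the orthogonal complement of $\Phi$, $i\Phi$, $\nabla\Phi$ and $\Lambda\Phi$.

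Put $U=(F_1,\alpha^2F_2e^{i\ell\theta},\alpha F_3)$ with real radial $F_j$. Then
\[
V_1=F_1^2+\alpha^4b_1F_2^2+\alpha^2b_0F_3^2,\qquad V_2=b_1F_1^2-F_2^2-b_3F_3^2,\qquad V_3=b_0F_1^2-\alpha^2b_3F_2^2-F_3^2 .
\]
At $\alpha=0$ the equations for the $F_j$ are solved by $(\Phi,f,\varphi)$. Their linearization is triangular. Its diagonal blocks are $-\Delta+1-3\Phi^2$ on radial functions, $\cL_+$, and the positive operator $-\Delta+4-b_0\Phi^2+3\varphi^2$. All three are invertible from $H^2$ to $L^2$ in their symmetry classes. The implicit function theorem gives a solution for small $\alpha$, and then for nearby matrices. The $F_j$ stay positive, because each remains the eigenfunction of a simple, isolated lowest eigenvalue.

The coefficients $a_{jk}|U_j||U_k|$ with $j\ne k$ in Eq.~\eqref{Hess} are uniformly $O(\alpha)$. Thus $Q\to Q_1\oplus Q_2\oplus Q_3$ in the norm of forms on $H^1$. Each limiting form is a compact perturbation of an equivalent squared $H^1$ norm, so its strict positivity off the listed directions implies coercivity. This persists under small changes of the form and of the normalized directions. Therefore
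\[
Q(w)\ge c\|w\|_{H^1}^2-C\langle w_1,U_1\rangle^2\qquad\text{if}\qquad\langle w_1,\nabla\Phi\rangle=\langle w_1,\Lambda\Phi\rangle=\langle w_j,iU_j\rangle=0\quad(j=1,2,3).
\]
These six conditions determine $x_0,\lambda,\omega_j$ in Eq.~\eqref{mod} by the implicit function theorem. Indeed, at $v=U$ their Jacobian is diagonal, and its entries are nonzero because $U_1$ is close to $\Phi$. Finally, $2\langle w_1,U_1\rangle=\nu_1-\|w_1\|_2^2$ and $S(U+w)-S(U)=\lambda^2E(v)+\sum_j\mu_j\nu_j$. This gives Eq.~\eqref{coer} for small $\delta_0$. $\square$

\emph{Short transverse waves.-} Waves with transverse wavenumber of order $\eps^{-1/2}$ resonate with the layers and cannot be averaged. We now show that they stay small because they cross the rest of the beam quickly. The tools are an interaction estimate of the kind introduced in Ref.~\cite{PV} and an induction on scales modeled on Ref.~\cite{Dodson}.

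In this section $u$ is any solution with $\|u(z)\|_{H^1}\le B$ on an interval $J=[z_0,z_1]$. Implicit constants may depend on $B$, $\|g\|_\infty$, $(a_{jk})$ and fixed exponents, but not on $J$ or $\eps$. We write $\cN(u)=(V_ju_j)_j$.

Let $\Pi_K$ be the Fourier multiplier $\psi(|\xi|/K)$, where $\psi$ is smooth, nonincreasing, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $u_{\le K}=\Pi_Ku$ and $u_{>K}=u-u_{\le K}$. For $M$ a power of two, put $u_{[M]}=u_{\le M}-u_{\le M/2}$. With norms taken over $\R^2\times J$, define
\begin{gather*}
\|h\|_*=\sup_{y\in\R^2}\big\|\,|h(x,z)|\,|u(x+y,z)|\,\big\|_{L^2_{x,z}},\qquad|||h|||=\|h\|_{L^\infty_zL^2_x}+\|h\|_{L^4_{x,z}}+\|h\|_*,\\
X(K,J)=\Big(\sum_{M\ge K/2}M^2|||u_{[M]}|||^2\Big)^{1/2}.
\end{gather*}
Convolving either factor in $\|h\|_*$ with a measure costs at most its total variation. For $K\ge2$,
\begin{equation}\label{Xcontrols}
K\,|||u_{>K}|||+\|u_{>K}\|_{L^\infty_zH^1_x}\lesssim X(K,J).
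\end{equation}
The quantity $X$ is subadditive in $J$, and $X(2,J)\lesssim1$ when $|J|\le1$. The latter follows from Strichartz's inequality, since $\|\cN(u)\|_{L^1H^1}\lesssim\|u\|_{L^2L^\infty}^2\lesssim1$ and $\|h\|_*\le\|h\|_{L^4}\|u\|_{L^4}$.

The filtered field $v=u_{\le L}$ satisfies
\begin{equation}\label{filtered}
i\partial_zv=-\Delta v+g\,\cN(v)+g\,\cR_L,\qquad\cR_L=\Pi_L\cN(u)-\cN(u_{\le L}).
\end{equation}

\textbf{Lemma 3.} \emph{Let $y_1,\dots,y_k$, $k\ge1$, be components of derivatives of $u_{\le L}$ or of its conjugate, with $s$ derivatives in total. Let $A(x,z)$ be bounded, with spatial spectrum in $|\xi|\le K$, and let $L\ge16(k+3)K$. Then}
\[
\int_J\Big|\int A\,y_1\cdots y_k\,\cR_L\,dx\Big|\,dz\lesssim\|A\|_\infty L^{s+k-1}\|u_{>K}\|_*^2 .
\]

\emph{Proof.} The expression $\cR_L$ vanishes when $u$ is replaced by $u_{\le L/8}$. It is therefore a sum of trilinear terms, each with a factor $u_{>L/8}$, possibly filtered. Split each of the other $k+2$ factors according to $u=u_{\le K}+u_{>K}$. The term in which all of them are low integrates to zero, because their product with $A$ has spectrum in $|\xi|\le(2k+5)K<L/8$.

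Every other term contains two factors that are convolutions of $u_{>K}$. Select four factors including these two: the three from $\cR_L$ and one $y_i$. Bound the remaining $y_i$ in $L^\infty$ by Bernstein's inequality, which costs $L$ per factor. Each derivative also costs $L$. Pair each of the two high factors with one of the other two selected factors, and apply the Cauchy--Schwarz inequality. $\square$

\textbf{Lemma 4.} \emph{Fix $0<\kappa\le1$ and $\rho>0$. For $K$ large, $X(K,J)\le K^{1/2}$ implies}
\[
X(K^{1+\kappa},J)\lesssim\|u_{>K}(z_0)\|_{H^1}+K^{-\rho}.
\]

\emph{Proof.} By Eq.~\eqref{Xcontrols}, $|||u_{>K}|||\lesssim K^{-1/2}$. Put $\vartheta=K^{-\kappa/4}$ and let $M\ge K^{1+\kappa/2}/2$. Suppose that $i\partial_zh+\Delta h=F$, and that $h$ has spectrum in $\{|\xi|\le2M,\ \xi_1\ge M/4\}$. We claim that
\begin{equation}\label{bil}
\|h\|_*^2\lesssim\vartheta^2\Big(\|h\|_{L^\infty L^2}^2+\|h\|_{L^4}^2+\iint|h||F|\Big).
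\end{equation}

Let $v=u_{\le64K}$. Take a real even Schwartz function $\chi(s)=K^{1/2}\chi_0(Ks)$ on $\R$, with $\int\chi^2=1$ and spectrum in $[-K/2,K/2]$. Let $\Theta(s)=\int_{-\infty}^s\chi^2$ and, for a fixed $y\in\R$,
\[
\mathcal M(z)=\iint\Theta(x_1-x_1'+y)\,|h(x)|^2|v(x')|^2\,dx\,dx' .
\]
Write $j_h=2\,{\rm Im}(\bar h\cdot\partial_{x_1}h)$, and similarly $j_v$. The continuity equations give
\[
\mathcal M'=\iint\chi^2(x_1-x_1'+y)\big[j_h(x)|v(x')|^2-|h(x)|^2j_v(x')\big]\,dx\,dx'+\text{sources},
\]
where the sources come from $2\,{\rm Im}(\bar h\cdot F)$ and $2g\,{\rm Im}(\bar v\cdot\cR_{64K})$. After integration in $z$, the first is $O(\iint|h||F|)$. The second is $O(\|h\|_{L^\infty L^2}^2)$, by Lemma 3 with $k=1$, $s=0$ and $A(x',z)=\int\Theta\,|h|^2dx$.

Plancherel's theorem, applied to $\chi h$ and $\chi v$, gives
\[
\int\chi^2j_h\ge(M/2-K)\int\chi^2|h|^2,\qquad\Big|\int\chi^2j_v\Big|\le257K\int\chi^2|v|^2 .
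\]
Since $M\gg K$ and $0\le\mathcal M\lesssim\|h\|_2^2$, we obtain, uniformly in $y$,
\begin{equation}\label{mor}
M\int_J\iint\chi^2(x_1-x_1'+y)|h(x)|^2|v(x')|^2\,dx\,dx'\,dz\lesssim\|h\|_{L^\infty L^2}^2+\iint|h||F| .
\end{equation}
Let $\varrho(s)=K(1+K|s|)^{-2}$, so that $\int\varrho=2$ and $\varrho\lesssim\varrho*\chi^2$. Writing $v=\Pi_{128K}v$ and using the Cauchy--Schwarz inequality gives $|v(x)|^2\lesssim K\int\varrho(x_1-x_1')|v(x')|^2dx'$. Averaging Eq.~\eqref{mor} over $y$ therefore bounds the contribution of $v$ to $\|h\|_*^2$ by $K/M\lesssim\vartheta^2$ times the right side of Eq.~\eqref{mor}. The contribution of $u-v$ is at most $\|h\|_{L^4}^2\|u_{>64K}\|_{L^4}^2\lesssim K^{-1}\|h\|_{L^4}^2$. This proves Eq.~\eqref{bil}. The same proof applies to the other half-planes $\pm\xi_{1,2}\ge M/4$.

Now split $u_{[M]}$ into four pieces $h=\mathcal Pu$. Each $\mathcal P$ is a smooth multiplier at scale $M$, supported in $M/2\le|\xi|\le2M$ and in one of these half-planes. Put $d_0=\|u_{[M]}(z_0)\|_2$ and $d_1=\|u_{>M/16}\|_*$. Since $\mathcal P\cN(u_{\le M/16})=0$, the source of $h$ is $F=g\mathcal P[\cN(u)-\cN(u_{\le M/16})]$. Hence
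\begin{equation}\label{src}
\iint|h||F|\lesssim\|h\|_*d_1,\qquad\|h\|_{L^\infty L^2}^2\lesssim d_0^2+\|h\|_*d_1 .
\end{equation}
We estimate $\|h\|_{L^4}$ by duality. Given $\|\Psi\|_{L^{4/3}}=1$, solve $i\partial_z\tilde h+\Delta\tilde h=\mathcal P^*\Psi$ with $\tilde h(z_1)=0$. Strichartz's inequality gives $\|\tilde h\|_{L^\infty L^2}+\|\tilde h\|_{L^4}\lesssim1$, and then Eq.~\eqref{bil} gives $\|\tilde h\|_*\lesssim\vartheta$. The pairing of $\Psi$ with the Duhamel term of $h$ is bounded by
\[
C\iint|\tilde h|\,\big|\cN(u)-\cN(u_{\le M/16})\big|\lesssim\vartheta d_1 .
\]
Thus $\|h\|_{L^4}\lesssim d_0+\vartheta d_1$. Together with Eqs.~\eqref{bil} and \eqref{src}, this yields $\|h\|_*\lesssim\vartheta d_0+\vartheta^2d_1$, and so
\[
|||u_{[M]}|||\lesssim\|u_{[M]}(z_0)\|_2+\vartheta\sum_{M'\ge M/32}|||u_{[M']}||| .
\]
Multiply by $M$ and take the $\ell^2$ norm in $M$. By Young's inequality for sequences,
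\[
X(K',J)\lesssim\|u_{>K}(z_0)\|_{H^1}+\vartheta X(K'/32,J)\qquad\text{for }K'\ge K^{1+\kappa/2}.
\]
Starting from $K'=K^{1+\kappa}$, iterate this a fixed number $k\ge(4\rho+2)/\kappa$ of times, which is allowed for large $K$. The last term is then $O(\vartheta^kK^{1/2})=O(K^{-\rho})$. $\square$

\textbf{Lemma 5.} \emph{Fix $\rho>0$. If $N$ is large and $|J|\le N^\rho$, then}
\[
X(N,J)\lesssim\|u_{>\sqrt N}(z_0)\|_{H^1}+N^{-\rho}.
\]

\emph{Proof.} Choose an integer $k\ge8\rho$, and define $\kappa$ by $(1+\kappa)^{k+1}=2$. Put $K=\sqrt N$ and $K_i=K^{(1+\kappa)^i}$. We show by induction on $i\le k$ that $X(K_i,J')\le K^{1/2}$ on every subinterval $J'$ of length at most $K^{i/4}$.

For $i=0$ this is the bound on unit intervals. If it holds for $i$, Lemma 4 gives $X(K_{i+1},J')\lesssim1$ on the same intervals. An interval of length $K^{(i+1)/4}$ is a union of at most $2K^{1/4}$ of them, so on it $X(K_{i+1},\cdot)\le CK^{1/4}\le K^{1/2}$.

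For $i=k$ we may take $J'=J$. A last application of Lemma 4, with exponent $2\rho$, proves the claim, since $K_{k+1}=N$. $\square$

\emph{Averaged energy.-} For the long waves we construct an almost conserved quantity. Let $\{\cdot,\cdot\}$ be the Poisson bracket, normalized so that $\partial_zF=\{F,H\}$ along Eqs.~\eqref{NLS}.

First regard $E$ and $P$ as free noncommuting letters. Solve $G'(\tau)=\eps H(\tau)G(\tau)$, $G(0)=1$, as a formal power series in $\eps$. By Magnus' theorem \cite{Magnus}, $\ln G(1)$ is a series of iterated commutators. The series
\[
\eps^{-1}G(\tau)\,[\ln G(1)]\,G(\tau)^{-1}=\sum_{k\ge0}\eps^k\cE_k(\tau)
\]
has period 1 in $\tau$ and satisfies
\begin{equation}\label{rec}
\cE_0=E,\qquad\cE_{k+1}'=[H,\cE_k].
\end{equation}
Hence $\cE_k$ is a combination of commutators of $k+1$ letters, with Lipschitz periodic coefficients.

We need the first two corrections. Put $Y=[P,E]$. Equation~\eqref{rec} gives $\cE_1=(\Gamma+c)Y$, and periodicity of $\cE_2$ forces $c=0$. Then
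\[
\cE_2=\Gamma_2[E,Y]+\tfrac12\Gamma^2[P,Y]+C_2 ,
\]
where $\Gamma_2$ is the zero-mean primitive of $\Gamma$ and $C_2$ does not depend on $\tau$. The mean of $(g+1)\Gamma_2$ is $-\sigma^2$, and Jacobi's identity gives $[P,[E,Y]]=[E,[P,Y]]$. Periodicity of $\cE_3$ therefore reads $[E,\,C_2-\frac12\sigma^2[P,Y]]=0$. Only polynomials in $E$ commute with the letter $E$, so $C_2=\frac12\sigma^2[P,Y]$.

Now replace commutators by Poisson brackets. The flow of $P$ is $u_j\mapsto e^{-isV_j}u_j$, along which $P$ is constant and $d^2T/ds^2=2D$. Thus $\{P,\{P,E\}\}=2D$. Let $\cE=\sum_{k\le m}\eps^k\cE_k$, with $m\ge3$ fixed below. Since $\Gamma(0)=0$, at integer $\tau$ we have
\begin{equation}\label{strob}
\cE=E+\eps^2\sigma^2D+\eps^2\Gamma_2(0)\{E,\{P,E\}\}+\sum_{k=3}^m\eps^k\cE_k(0).
\end{equation}
The term $\sigma^2D$ is the vector form of the correction found in Refs.~\cite{ZP,KPS}. The next term vanishes at every rescaled, translated and phase-shifted copy of $U$. This is because the flow of $E$ only rotates the phases of such a copy, and $\{P,E\}$ is invariant under these rotations.

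Each $\cE_k$ is the integral of a polynomial in the field and its derivatives, of degree at most $2k+4$ and with at most $2k+2$ derivatives per monomial. By Bernstein's inequality it is $O(N^{4k+4})$ on fields with bounded power and spectrum in $|\xi|\le2N$. As in the $I$-method \cite{CKSTT}, we evaluate $\cE$ on the filtered field $v=u_{\le N}$. Equations~\eqref{filtered} and \eqref{rec} give
\[
\frac d{dz}\cE(v,z/\eps)=\eps^m\{\cE_m,H\}(v)+d_v\cE\,[-ig\cR_N],
\]
where $d_v\cE$ is the differential in the field. After integration by parts, the last term is a sum of integrals covered by Lemma 3, with $K=N/[32(m+3)]$. Consequently, on any interval $J$ where $u$ is bounded in $H^1$,
\begin{equation}\label{drift}
\int_J\Big|\frac d{dz}\cE(v,z/\eps)\Big|\,dz\lesssim|J|\,\eps^mN^{4m+8}+N^{4m+4}X(K,J)^2 .
\end{equation}

\emph{Long-distance propagation.-} We can now prove the Theorem. Fix $U$ from Lemma 2 and an integer $m\ge2\gamma+8$, and take
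\[
N=\eps^{-\beta},\qquad\beta=\frac{\eta}{4m+64}.
\]
Let $J=[0,Z]$, with $Z\le\eps^{-\gamma}$, be any interval on which the solution exists and $d(u(z))\le\delta_0/2$. There $\|u\|_{H^1}\le\|U\|_{H^1}+\delta_0$.

Apply Lemma 5 at the wavenumber $K$ of Eq.~\eqref{drift}, with $\rho=(\gamma+3)/\beta$. Since $U$ is smooth, conditions \eqref{data} give $X(K,J)\lesssim\eps^{1+\eta}$. Equations~\eqref{Xcontrols} and \eqref{drift} then yield, for $z\in J$,
\begin{equation}\label{small}
\|u-v\|_{H^1}\lesssim\eps^{1+\eta},\qquad\big|\cE(v(z),z/\eps)-\cE(v(0),0)\big|\lesssim\eps^{2+\eta}.
\end{equation}
Also $0\le I_j(u)-I_j(v)\le\|u_{>N/2}\|_2^2\lesssim\eps^{2+2\eta}$. By conservation of the powers, the numbers $\nu_j=I_j(v)-I_j(U)$ satisfy
\begin{equation}\label{nu}
|\nu_j|\lesssim\eps^{1+\eta},\qquad\sum_j\mu_j\nu_j=3D_*\eps^2+O(\eps^{2+\eta}).
\end{equation}

Let $z\in J$ be a multiple of $\eps$, and decompose $v(z)$ as in Eq.~\eqref{mod}. Let $U^\lambda$ be the copy of $U$ obtained by setting $w=0$ there. Since $v=\Pi_{2N}v$ and $U$ is smooth,
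\[
\|v-U^\lambda\|_{H^8}\lesssim N^8\|w\|_{H^1}+\eps .
\]
The functionals $D$ and $\{E,\{P,E\}\}$ are continuous polynomials of degree at most 8 on $H^8$. Their values at $v$ therefore differ from their values at $U^\lambda$, which are $\lambda^{-6}D(U)$ and $0$, by $O(N^{64}(\|w\|_{H^1}+\eps))$. Here $N^{64}\le\eps^{-\eta}$. The final sum in Eq.~\eqref{strob} is $O(\eps^3N^{4m+4})=O(\eps^{3-\eta})$.

We insert these bounds and Eqs.~\eqref{coer} and \eqref{nu} into Eq.~\eqref{strob}. The term $\eps^{2-\eta}\|w\|_{H^1}$ is absorbed by Young's inequality. As $\eta\le1/2$, the result is
\begin{equation}\label{lower}
\cE(v(z),0)\ge c'\|w\|_{H^1}^2+D_*\eps^2(\lambda^{-6}-3\lambda^{-2})-C\eps^{2+\eta}
\end{equation}
for some $c'>0$.

At the input, $\|v(0)-U\|_{H^1}\lesssim\eps^{1+\eta}$, so $S(v(0))-S(U)=O(\eps^{2+2\eta})$. Equation~\eqref{nu} gives $E(v(0))=-3D_*\eps^2+O(\eps^{2+\eta})$. Comparing the other terms of Eq.~\eqref{strob} with their values at $U$, as above, we find
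\[
\cE(v(0),0)=-2D_*\eps^2+O(\eps^{2+\eta}).
\]
Since $\lambda^{-6}-3\lambda^{-2}+2=(\lambda^{-2}-1)^2(\lambda^{-2}+2)$, Eqs.~\eqref{small} and \eqref{lower} imply
\[
\|w\|_{H^1}^2+\eps^2(\lambda-1)^2\lesssim\eps^{2+\eta}.
\]
Thus $d(v(z))\lesssim\eps^{\eta/2}$ at the end of every period. Within a period, $v$ changes in $H^1$ by at most $O(\eps N^2)$, because $\|\partial_zv\|_{H^1}\lesssim N^2$. With Eq.~\eqref{small}, we conclude that $d(u(z))\le C\eps^{\eta/2}$ throughout $J$, where $C$ is independent of $Z$.

For small $\eps$ this bound is below $\delta_0/4$. By continuity and the local $H^1$ theory, $J$ can be extended up to $Z=\eps^{-\gamma}$. The Theorem is proved. $\square$

\emph{Applications to matter waves.-} With $z$ read as time, Eqs.~\eqref{NLS} describe a planar condensate with three components of equal mass and modulated scattering lengths. In that setting it is useful that only one coefficient needs to oscillate. Replace $H$ by $E+(g+1)\tilde P$, with $\tilde P=\frac12\int|u_1|^4$. Lemmas 1 and 2 concern $E$ alone. Lemmas 3--5 use only that the nonlinearity is cubic, has bounded coefficients and preserves the local power. The averaging is unchanged, with $\tilde P$ in place of $P$ and $\tilde D=\int|u_1|^2|\nabla|u_1|^2|^2$ in place of $D$. Since $\tilde D(U)>0$ and $\tilde D$ also scales as $\lambda^{-6}$, the Theorem holds with $D_*=\sigma^2\tilde D(U)$. Modulating the self-interaction of the guide thus suffices to hold an untrapped vortex of any charge.

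The couplings \eqref{matrix} have mixed signs and large ratios, and we have not identified a mixture or an optical material that realizes them. Our estimates do not give a numerical value for $\eps_0$. Nor do we claim stability for infinite distance, which the slow radiative losses reported in Refs.~\cite{MPMS,Itin} make unlikely.

In conclusion, a guiding beam and a pinning beam remove the azimuthal instability of a vortex of any charge, and the layers remove the instability of its width. The resulting soliton withstands perturbations without any symmetry over distances beyond every power of $1/\eps$. Three is the smallest number of beams for which a vortex can be protected by the energy in this way.

\end{document}
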